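\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\U{{\mathrm U}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\Gbb{{\mathbb G}}
\newcommand\cc{{\mathfrak c}}
\newcommand\tr{\operatorname{tr}}
\newcommand\vol{\mathrm{vol}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Hol{\mathrm{Hol}}
\newcommand\dist{\operatorname{dist}}

\title{Universality of Markovian holonomy fields\\ on arbitrary lattices and along rough loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

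\begin{document}
\maketitle

\begin{abstract}
We prove that two-dimensional lattice gauge theories converge to L\'evy's Markovian holonomy fields along every sequence of lattices with vanishing mesh. The convergence holds for all rectifiable loops and all uniformly convergent lattice approximations whose length does not concentrate at a point. It also holds for a class of loops of infinite length, to which we extend the limiting fields; this class contains fractional Brownian loops of every Hurst index above $1/2$. Our hypothesis on the action is equivalent to a local limit theorem. For semisimple groups in genus at least two, convergence of the symbol suffices. These results strengthen the universality theorem of Lemoine and Nohra. The proof concentrates the curvature of each face at a random point and uses two estimates on words in independent random matrices.
\end{abstract}
\tableofcontents

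\section{Introduction}

A Markovian holonomy field, in the sense of L\'evy \cite{Lev03,Lev10}, attaches a random element of a compact Lie group $G$ to every rectifiable loop on a surface. Such fields are built from conjugation-invariant L\'evy processes on $G$, and Brownian motion gives two-dimensional Yang--Mills theory. Lemoine and Nohra \cite{LN26} recently showed that these fields are scaling limits of lattice gauge theories, and that the limit depends on the plaquette action only through its infinitesimal Fourier symbol.

Their theorem concerns families of loops that draw a finite graph. The lattice approximations must reproduce this graph up to isotopy, and their lengths must converge. The lattices are required to be \emph{universally stable}, meaning that they carry such approximations of every such family. Square lattices are not universally stable: a lattice loop close to a circle of radius $r$ has length at least $8r-o(1)$. This leads to the question studied here: \emph{on which lattices, and along which loops, does universality hold?}

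We show that no condition on the lattices is needed beyond vanishing mesh, and that neither the isotopy type nor the length of the loops has to be preserved. The loops need not even be rectifiable. In particular, we extend the continuum fields to a class of fractal loops. Whether they can be defined on a substantially larger class than the rectifiable loops was asked in the introduction of \cite{Lev10}.

\subsection{Main result}

Let $G$ be a compact connected Lie group, realized as a closed subgroup of $\U(N)$. Let $\Sigma$ be a compact connected oriented Riemannian surface of genus $g$ with $b\ge0$ boundary components. It carries a smooth positive area density $\vol$, and we write $|D|=\vol(D)$. Fix an interior point $o$ and conjugacy classes $\cc=(\cc_1,\ldots,\cc_b)$ of $G$. Unless stated otherwise, a loop is a continuous map $\ell:[0,1]\to\Sigma$ with $\ell(0)=\ell(1)=o$.

A \emph{map} $\Gbb=(V,E,F)$ is a finite cell decomposition of $\Sigma$ with rectifiable edges and with $o\in V$. Its \emph{mesh} is the largest diameter of a face. Given plaquette weights $(Q_t)_{t>0}$, the lattice measure on $G^E$ is
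\begin{equation}\label{eq:lattice}
 \prod_{f\in F}Q_{|f|}(\Hol_{\partial f}(U))\prod_{j=1}^b\delta_{\cc_j}(\Hol_{\partial_j\Sigma}(U))\,dU,
\end{equation}
where $\delta_{\cc_j}$ is the invariant probability measure on $\cc_j$; see Section~\ref{sec:punctured}. Its mass is the partition function. Under the normalized measure, the holonomies of lattice loops form the lattice holonomy process.

A L\'evy process on $G$ started at $1$ is \emph{admissible} if its marginals have central densities $Q^\psi_t$ that are positive and jointly continuous on $(0,\infty)\times G$. Here $\psi$ is its symbol, defined by $d_\lambda^{-1}\langle Q^\psi_t,\chi_\lambda\rangle=e^{-t\psi(\lambda)}$ for $\lambda\in\widehat G$. We write $H^\psi$ for the holonomy process on rectifiable loops given by L\'evy's field with boundary data $\cc$, and $Z^\psi>0$ for its partition function. Put $a_t(\lambda)=d_\lambda^{-1}\langle Q_t,\chi_\lambda\rangle$ and consider the following conditions.
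\begin{itemize}
\item[(A1)] Each $Q_t$ is a central continuous probability density.
\item[(A2)] For each $\lambda$, one has $a_t(\lambda)=1-t\psi(\lambda)+o(t)$ as $t\downarrow0$.
\item[(A3$'$)] For all $T,\varepsilon>0$ there is a finite set $K\subset\widehat G$ such that $\sum_{\lambda\notin K}d_\lambda^2|a_t(\lambda)|^{T/t}\le\varepsilon$ for all sufficiently small $t$.
\end{itemize}
The first two are those of \cite{LN26}. The third follows from the condition (A3) of that paper, which requires that for all $T,M$ one has $\sum_\lambda d_\lambda^M\sup_{t\le t_0}|a_t(\lambda)|^{T/t}<\infty$ for some $t_0>0$.

We next describe the loops. A dyadic interval has \emph{generation} $k$ if its length is $2^{-k}$. For a loop $\ell$, put $r_I=\operatorname{diam}\ell(I)$ and
\[
 \mathcal E_k(\ell)=\sum_{I,J}r_Ir_J\,\mathbf 1\bigl\{\dist(\ell(I),\ell(J))\le2(r_I+r_J)\bigr\},
\]
where $I$ and $J$ range over the dyadic subintervals of $[0,1]$ of generation $k$.

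\begin{definition}\label{def:tame}
A set $\mathcal K$ of loops is \emph{tame} if it satisfies at least one of the following conditions.
\begin{itemize}
\item[(T1)] Its loops are rectifiable and $\omega_{\mathcal K}(r)\to0$ as $r\to0$. Here $\omega_{\mathcal K}(r)$ is the supremum, over $\ell\in\mathcal K$ and balls of radius $r$, of the length of $\ell$ inside the ball, counted with multiplicity.
\item[(T2)] There are $B<\infty$ and $\theta\in(0,1)$ such that $\mathcal E_k(\ell)\le B\theta^k$ for all $\ell\in\mathcal K$ and $k\ge0$.
\end{itemize}
A loop $\ell$ is tame if $\{\ell\}$ is tame. We say that $\ell_n\to\ell$ \emph{tamely} if the convergence is uniform and $\{\ell,\ell_1,\ell_2,\ldots\}$ is tame.
\end{definition}

Every rectifiable loop is tame, and uniform convergence together with convergence of the lengths implies tame convergence (Lemma~\ref{lem:length}). Fractional Brownian loops of Hurst index greater than $1/2$ are almost surely tame. In both cases, the natural staircase approximations on square lattices converge tamely (Section~\ref{sec:examples}).

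\begin{theorem}[Universality along tame loops]\label{thm:main}
Let $\psi$ be the symbol of an admissible L\'evy process.
\begin{enumerate}
\item[(i)] The process $H^\psi$ extends to all tame loops in such a way that $H^\psi(\ell_n)\to H^\psi(\ell)$ in probability whenever $\ell_n\to\ell$ tamely. Multiplicativity and invariance under reparametrization hold almost surely for any given loops, provided all loops involved are tame.
\end{enumerate}
Now let $Q$ satisfy \textup{(A1)} and \textup{(A2)}. Assume either that \textup{(A3$'$)} holds, or that $G$ is semisimple and $g\ge2$. Let $(\Gbb_n)$ be any sequence of maps with mesh tending to zero, with partition functions $Z_n$ and holonomy processes $H_n$.
\begin{enumerate}
\item[(ii)] One has $Z_n\to Z^\psi$, uniformly in $\cc$. In particular $H_n$ is defined for large $n$.
\item[(iii)] If $\ell_{1,n},\ldots,\ell_{r,n}$ are loops in $\Gbb_n$ and $\ell_{i,n}\to\ell_i$ tamely for each $i$, then
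\[
 \bigl(H_n(\ell_{1,n}),\ldots,H_n(\ell_{r,n})\bigr)\Longrightarrow\bigl(H^\psi(\ell_1),\ldots,H^\psi(\ell_r)\bigr).
\]
\end{enumerate}
\end{theorem}

Nothing is assumed about the way in which the $r$ loops meet each other or the boundary. The stable approximations of \cite{LN26} converge uniformly and in length, after reparametrization, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{LN26}.

\begin{remark}
Part (iii) becomes false if (T1) is weakened to a bound on the lengths, or if $\theta=1$ is allowed in (T2). The limit may then depend on the microscopic action (Example~\ref{ex:concentration}). Condition (A3$'$) is strictly weaker than (A3) (Example~\ref{ex:action}). Together with (A2), it is necessary and sufficient for the convergence of the partition functions of discs, uniformly in the boundary condition and locally uniformly in the area (Proposition~\ref{prop:llt}).
\end{remark}

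\subsection{Planar estimates and the mechanism of universality}\label{sec:mechanism}

The theorem rests on two continuity estimates that involve no lattice. Let $P\subset\R^2$ be a random finite set of punctures with weights $t_p>0$, and assume that
\begin{equation}\label{eq:intensity}
 \E\sum_{p\in P}t_p\varphi(p)\le C_0\int_{\R^2}\varphi\qquad\text{for all measurable }\varphi\ge0.
\end{equation}
A \emph{lasso} around $p$ is a loop $x_p$ freely homotopic in the complement of $P$ to a small positively oriented circle around $p$. Given $P$ and the weights, let $h\in\Hom(\pi_1(\R^2\setminus P),G)$ have the law
\begin{equation}\label{eq:planar}
 \prod_{p\in P}Q_{t_p}(h(x_p))\,dh,
\end{equation}
where $dh$ is Haar measure and $Q$ satisfies (A1) and (A2). A path whose image has zero area almost surely avoids $P$. For two such paths with the same endpoints, put
\[
 \rho(\gamma,\gamma')=\|h(\gamma\gamma'^{-1})-1\|,
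\]
where $\|\cdot\|$ is the operator norm. This does not depend on the base point used for $\pi_1$.

\begin{theorem}[Rectifiable paths]\label{thm:rect}
Let $\gamma,\gamma':[0,1]\to\R^2$ be rectifiable paths with the same endpoints and $\sup|\gamma-\gamma'|\le\delta$, where $0<\delta\le1$. Let $L$ be the sum of their lengths, and let $\omega(r)$ be the supremum of their combined length inside a disc of radius $r$. Then
\[
 \E\,\rho(\gamma,\gamma')^2\le C(1+L)^2\bigl(\sqrt\delta+\omega(3\sqrt\delta)\bigr),
\]
where $C$ depends only on $N$, $Q$ and $C_0$.
\end{theorem}

For a continuous path $\gamma:[0,1]\to\R^2$, let $\gamma^k$ be its piecewise linear interpolation at the times $i2^{-k}$. For a dyadic interval $I$, let $T_I$ be the triangle spanned by the images of the endpoints and the midpoint of $I$. Put $m_k=\sum_I\mathbf 1_{T_I}$, the sum running over generation $k$.

\begin{theorem}[Rough paths]\label{thm:rough}
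Suppose that the image of $\gamma$ has zero area and that $\int m_k^2\le B\theta^k$ for all $k$, with $\theta\in(0,1)$. Then
\[
 \E\,\rho(\gamma,\gamma^k)^2\le C\theta_1^k,
\]
where $\theta_1<1$ depends only on $\theta$, and $C$ depends only on $B$, $\theta$, $N$, $Q$ and $C_0$.
\end{theorem}

\subsection{Relation with previous results}

Convergence of lattice Yang--Mills theories for the holonomies along a fixed finite graph goes back to Driver \cite{Dri89} and Sengupta \cite{Sen92}. See Shen--Smith--Zhu \cite{SSZ24} for the convergence of loop equations, and Chevyrev--Garban \cite{CG25} for a related convergence to the Villain action. The closest work to ours is \cite{LN26}, from which we take the setting and the idea of indexing universality classes by L\'evy symbols. The direct half of Proposition~\ref{prop:llt} refines their Fourier argument.

For the Brownian symbol, Chevyrev--Shen \cite{CS26} proved universality on square lattices of the torus. Dang--Nohra \cite{DN26} proved it on general surfaces, for lattices adapted to a Morse function, and also obtained a local limit theorem and convergence of partition functions. These works give convergence in spaces of distributional connections, a question that we do not address. Holonomies of such connections along regular curves are constructed in \cite{CCHS22,CKM26}. On the torus, \cite{CS26} also represents the Yang--Mills measure as a Gaussian free field plus an almost Lipschitz term, which might offer another route to rough loops in that case.

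In the abelian Gaussian case, the holonomy is defined whenever the winding function is square integrable. L\'evy points this out in the introduction of \cite{Lev10}, and shows that finite $p$-variation for all $p>1$ does not guarantee it. Some control of self-approach, such as (T2), is therefore needed. We know of no earlier extension of the non-abelian fields to a class of self-intersecting fractal loops.

Several of our tools have antecedents. Fields with curvature at random points appear in L\'evy's ramified coverings \cite{Lev10} and in the work of Sauzedde \cite{Sau21} on Brownian holonomy in a Poisson-punctured plane. Sauzedde notes that this model approximates the Yang--Mills field, and estimates products of conjugates whose conjugators use only earlier letters. Lemma~\ref{lem:lasso} has a similar purpose, with a different hypothesis. Bounding Wilson loops by counting occurrences of lassos is an idea from \cite{Lev17}. Lemma~\ref{lem:erase} is a form of the known description of the cancellation norm \cite{BGKM16,Nie14}. Pairing horizontal with vertical crossings follows Gagliardo's proof of the Sobolev inequality \cite{Gag58}, and \eqref{eq:stokes} is a discrete version of the non-abelian Stokes formula \cite{Are80}.

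\subsection{Geometric input and proof strategy}

We place one uniformly distributed puncture in each face of $\Gbb_n$. The punctured surface retracts onto the lattice, so $H_n$ extends to every loop of zero area. The discrete and continuum processes can then be compared on the same loops. Moreover, the punctures weighted by the face areas have mean intensity exactly $\vol$. Our planar estimates use only this intensity, which is why the shapes of the faces play no role. They give equicontinuity of the extended processes, and it remains to prove convergence on one fixed map at a time.

Section~2 treats punctured surfaces and convergence on a fixed map. Section~3 proves the two planar estimates, and Section~4 deduces Theorem~\ref{thm:main}. Section~5 constructs tame approximations and gives the examples announced above.

\section{Preliminaries on punctured surfaces}

\subsection{Lattice measures and fundamental groups}\label{sec:punctured}

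If $\pi$ is a free group of finite rank, a basis identifies $\Hom(\pi,G)$ with a power of $G$. The resulting Haar measure $dh$ does not depend on the basis, because Nielsen moves preserve it. In particular, under \eqref{eq:planar}, any basis consisting of one lasso around each puncture has independent images with densities $Q_{t_p}$.

Let $P=\{p_1,\ldots,p_q\}$ be a nonempty set of interior points of $\Sigma\setminus\{o\}$. The group $\pi_1(\Sigma\setminus P,o)$ has standard generators $a_i,b_i,c_j,x_k$, subject to the single relation
\begin{equation}\label{eq:relation}
 x_1\cdots x_q=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_b.
\end{equation}
Here $x_k$ is a lasso around $p_k$, and $c_j$ is freely homotopic to the $j$-th boundary component. Omitting $x_q$ leaves a basis.

Let $d_\cc h$ be the weak limit of $\prod_j\phi_j(h(c_j))\,dh$ as central continuous probability densities $\phi_j$ tend to $\delta_{\cc_j}$. This definition involves no choice of generators. In any basis containing conjugates of the $c_j$, the coordinates are independent under $d_\cc h$; the boundary ones have laws $\delta_{\cc_j}$ and the others are Haar distributed. The boundary factors in \eqref{eq:lattice} are understood through the same limit. Given central continuous probability densities $(Q_p)_{p\in P}$, put
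\[
 \mu_P(dh)=\prod_{p\in P}Q_p(h(x_p))\,d_\cc h.
\]

Let $L_o(\Gbb)$ be the fundamental group of the one-skeleton of a map $\Gbb$. If $P$ has exactly one point $p_f$ in each face $f$, then $\Sigma\setminus P$ deformation retracts onto the one-skeleton, so $\pi_1(\Sigma\setminus P,o)=L_o(\Gbb)$. The basis associated with a spanning tree shows that holonomy sends $dU$ to $dh$. Hence it sends \eqref{eq:lattice} to $\mu_P$, with $Q_{p_f}=Q_{|f|}$.

\begin{lemma}[Restriction]\label{lem:restriction}
\begin{enumerate}
\item[(a)] Let $\Gamma$ be a map whose edges avoid $P$ and each of whose faces meets $P$. The restriction of $\mu_P$ to $L_o(\Gamma)$ is the lattice measure on $\Gamma$ in which the weight of a face $F$ is the convolution of the $Q_p$, $p\in F$.
\item[(b)] Let $D\subset\Sigma$ be a closed disc with $\partial D\cap P=\emptyset$ and $P\not\subset D$. Let $Q_{\rm out}$ be the convolution of the $Q_p$, $p\notin D$. The restriction of $\mu_P$ to $\pi_1(D\setminus P)$, joined to $o$ by any path, is at most
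\[
 \|Q_{\rm out}\|_\infty\prod_{p\in P\cap D}Q_p(h(x_p))\,dh .
\]
If the product of $g$ commutators of independent Haar variables has a bounded density $R$, then $\|Q_{\rm out}\|_\infty$ may be replaced by $\|R\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In each face $F$, choose lassos around its punctures that generate its fundamental group and whose product is $\partial F$. By van Kampen's theorem, a standard basis of $L_o(\Gamma)$, together with all but the last lasso of each face, is a basis of $\pi_1(\Sigma\setminus P,o)$. Integrating over the images of these lassos produces the convolutions.

(b) Choose the standard generators so that $x_1,\ldots,x_r$ form a basis of $\pi_1(D\setminus P)$. Integrating over $x_{r+1},\ldots,x_{q-1}$ leaves the density
\[
 \prod_{k\le r}Q_{p_k}(x_k)\cdot Q_{\rm out}\Bigl((x_1\cdots x_r)^{-1}\prod_i[a_i,b_i]\prod_jc_j\Bigr),
\]
where we identify generators with their images. The integral of the last factor over the $a_i,b_i,c_j$ is bounded by both $\|Q_{\rm out}\|_\infty$ and $\|R\|_\infty$.
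\end{proof}

\subsection{Convergence on a fixed map}

A \emph{fine array of mass $T$} is a sequence of finite families $(t_{n,k})_k$ of positive numbers with $\max_kt_{n,k}\to0$ and $\sum_kt_{n,k}\to T$. Its \emph{convolutions} are the functions $Q_{t_{n,1}}*Q_{t_{n,2}}*\cdots$. By \eqref{eq:relation}, these are the partition functions of discs with face areas $t_{n,k}$, viewed as functions of the boundary class.

\begin{proposition}[Local limit theorem]\label{prop:llt}
Assume \textup{(A1)}. Under \textup{(A2)}, the convolutions of any fine array of mass $T>0$ converge weakly to $Q_T^\psi$. The convergence is uniform on $G$ for all such arrays if and only if both \textup{(A2)} and \textup{(A3$'$)} hold.
\end{proposition}

\begin{proof}
Under (A2), $\log a_t(\lambda)=-t\psi(\lambda)+o(t)$. Hence $\prod_ka_{t_{n,k}}(\lambda)\to e^{-T\psi(\lambda)}$, which gives weak convergence by the Peter--Weyl theorem. Put $T_n=\sum_kt_{n,k}$. Once $T_n\ge T/2$, the weighted arithmetic--geometric mean inequality and $|a_t|\le1$ give
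\[
 \prod_k|a_{t_{n,k}}(\lambda)|\le\sum_k\frac{t_{n,k}}{T_n}\,|a_{t_{n,k}}(\lambda)|^{T/(2t_{n,k})}.
\]
Under (A3$'$), the tails of $\sum_\lambda d_\lambda^2\prod_k|a_{t_{n,k}}(\lambda)|$ are therefore uniformly small for large $n$. Since $|\chi_\lambda|\le d_\lambda$, the character expansions converge uniformly to that of $Q_T^\psi$.

Conversely, assume uniform convergence for all fine arrays. Then $Q_t^{*\lfloor T/2t\rfloor}\to Q^\psi_{T/2}$ in $L^2$ as $t\to0$, and Plancherel's formula gives (A3$'$). Put $u(t)=a_t(\lambda)e^{t\psi(\lambda)}$. As $t\to0$, we have $u(t)^j\to1$ uniformly over integers $j$ with $1\le jt\le3$, by a subsequence argument. Taking quotients, the same holds uniformly over $0\le jt\le1$. When all these powers are close to $1$, their principal logarithms satisfy $\log u(t)^j=j\log u(t)$. Taking $j=\lfloor1/t\rfloor$ gives $\log u(t)=o(t)$, which is (A2).
\end{proof}

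\begin{lemma}\label{lem:fixed}
Assume the hypotheses of Theorem~\ref{thm:main}\textup{(ii)}. Fix a map $\Gamma$, and let the weights of each face $F$ be the convolutions of a fine array of mass $|F|$. The resulting measures on $\Hom(L_o(\Gamma),G)$ converge weakly to the lattice measure with weights $Q^\psi_{|F|}$. Their masses converge uniformly in $\cc$. If $G$ is semisimple and $g\ge2$, the density $R$ of Lemma~\ref{lem:restriction} exists and is continuous.
\end{lemma}

\begin{proof}
Under (A3$'$), the densities with respect to $d_\cc h$ converge uniformly by Proposition~\ref{prop:llt}.

Suppose instead that $G$ is semisimple and $g\ge2$. Weyl's dimension formula gives $d_\lambda\ge\prod_i(1+\lambda_i)$, where the $\lambda_i$ are the coordinates of the highest weight in the basis of fundamental weights. Thus $\sum_\lambda d_\lambda^{-2}<\infty$. Since $\int\chi_\lambda([a,b])\,da\,db=d_\lambda^{-1}$, one commutator has a density in $L^2(G)$.

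Let $\varphi=\prod_{i=1}^g\varphi_i(a_i,b_i)$, with each $\varphi_i$ continuous. The image of $\varphi\prod_ida_i\,db_i$ under $\prod_i[a_i,b_i]$ is then a convolution of $g\ge2$ functions in $L^2(G)$. It therefore has a continuous density $R_\varphi$, and $R=R_1$.

Let $\varphi'$ be a continuous function of the $c_j$ and of $x_1,\ldots,x_{q-1}$, and write $Q_{k,n}$ for the weight of the $k$-th face. By \eqref{eq:relation}, the integral of $\varphi\varphi'$ against our measure is
\[
 \int\varphi'\cdot R_\varphi\bigl(x_1\cdots x_q(c_1\cdots c_b)^{-1}\bigr)\prod_{k=1}^qQ_{k,n}(x_k)\,dx_k\prod_j\delta_{\cc_j}(dc_j).
\]
This converges to the desired limit because each $Q_{k,n}$ converges weakly. For $\varphi=\varphi'=1$, the convergence is uniform in $\cc$ by uniform continuity of $R$. The masses are thus bounded, and the products $\varphi\varphi'$ span a dense space of continuous functions. Weak convergence follows.
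\end{proof}

\section{Proof of the planar estimates}

Write $\tr$ for the normalized trace. For a unitary matrix $u$,
\begin{equation}\label{eq:trace}
 \|u-1\|^2\le2N(1-\Re\tr u).
\end{equation}
Let $X$ have density $Q_t$, and let $\xi\in\mathfrak u(N)$ be its principal logarithm. There is a constant $\kappa$ such that, for all $t>0$,
\begin{equation}\label{eq:moments}
 \|\E X^{\pm1}-1\|,\quad\E\|X-1\|^2,\quad\|\E\xi\|,\quad\E\|\xi\|^2\ \le\ \kappa t.
\end{equation}
Indeed, $\E X^{\pm1}$ is scalar on each irreducible summand of $\mathbb C^N$, so (A2) gives the first bound. The second follows from \eqref{eq:trace}. The last two follow from $\|\xi\|\le\frac\pi2\|X-1\|$ and $\|X-1-\xi\|\le\frac12\|\xi\|^2$.

We work in the setting of Section~\ref{sec:mechanism}. By Fubini's theorem, for almost every choice of orthonormal axes the punctures almost surely have distinct abscissas and distinct ordinates. We use only such axes. By \eqref{eq:intensity}, almost surely no puncture lies on a given polygon or shares a coordinate with one of its vertices.

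Draw the upward vertical ray from each puncture. The \emph{crossing word} of a polygonal path records a letter $x_p$ or $x_p^{-1}$ whenever the path crosses the ray from $p$ leftwards or rightwards. The complement of the rays is simply connected. Hence the crossing word of a loop expresses its class in a basis of lassos. Given $P$, its holonomy is obtained by substituting independent variables $X_p=e^{\xi_p}$, with densities $Q_{t_p}$, for the letters $x_p$. We use the same notation for a word and for this random matrix, and we count $x_p$ and $x_p^{-1}$ as occurrences of the same letter.

\subsection{Rectifiable paths}

\begin{lemma}[Deleting a letter]\label{lem:delete}
Fix $P$. Let $w$ be a word in which $x_p$ occurs at most $n_p$ times, and let $w'$ be obtained by deleting one occurrence. Then $|\E\tr w-\E\tr w'|\le\kappa t_pn_p$.
\end{lemma}

\begin{proof}
By cyclicity, $\tr w-\tr w'=\tr((X_p^{\pm1}-1)A)$ for a word $A$ in which $x_p$ occurs at most $n_p-1$ times. Let $A_0$ be $A$ with all these occurrences deleted. Then $A_0$ is unitary and independent of $X_p$, and $\|A-A_0\|\le(n_p-1)\|X_p-1\|$. Now apply \eqref{eq:moments}.
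\end{proof}

Let $\nu=(\nu_p)_{p\in P}$ be nonnegative integers. A word is \emph{$\nu$-erasable} if deleting at most $\nu_p$ occurrences of $x_p$, for each $p$, leaves a word that is trivial in the free group.

\begin{lemma}\label{lem:erase}
A word is $\nu$-erasable if and only if the element it represents is a product of conjugates of generators and their inverses, with at most $\nu_p$ factors conjugate to $x_p^{\pm1}$ for each $p$.
\end{lemma}

\begin{proof}
If the $y_i$ are letters and $u_0\cdots u_s=1$, then
\begin{equation}\label{eq:conjugates}
 u_0y_1u_1\cdots y_su_s=\prod_{i=1}^s(u_0\cdots u_{i-1})\,y_i\,(u_0\cdots u_{i-1})^{-1}.
\end{equation}
This proves one implication. Conversely, a product of conjugates written out in full is erasable. It suffices to check that erasability survives the insertion or removal of an adjacent pair $yy^{-1}$. The only nontrivial case is a removal in which exactly one of the two letters, say $y$, was to be deleted. In a complete cancellation of the surviving word, $y^{-1}$ is then matched with another occurrence of $y$. The surviving subword between these two letters is trivial, so deleting both leaves a trivial word. In the shortened word, we may therefore delete that other occurrence of $y$ instead.
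\end{proof}

\begin{lemma}\label{lem:horizontal}
Let $\sigma$ be a polygonal loop in a disc $D$, and let $u(p)$ be the number of its crossings with the horizontal line through $p$. The crossing word of $\sigma$ is $\nu$-erasable with $\nu_p=u(p)\mathbf 1_D(p)$.
\end{lemma}

\begin{proof}
Horizontal rays give a second basis of lassos $x_p'$. In this basis $\sigma$ is a word in which $x_p'$ occurs at most $u(p)$ times. Deleting all letters with $p\in D$ amounts to filling in the punctures of $D$, so it leaves a trivial word. By Lemma~\ref{lem:erase}, $\sigma$ is a product of conjugates of the $(x'_p)^{\pm1}$, with at most $\nu_p$ factors for each $p$. Since $x_p'$ is conjugate to $x_p$, the other implication of that lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Choose $0=s_0<\cdots<s_J=1$ so that the restrictions $\gamma_i,\gamma_i'$ to $[s_{i-1},s_i]$ have combined length $\delta$ for $i<J$, and at most $\delta$ for $i=J$. Then $J\le1+L/\delta$. Let $e_i$ be the segment from $\gamma(s_i)$ to $\gamma'(s_i)$, and put
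\[
 \sigma_i=\gamma_i\,e_i\,\gamma_i'^{-1}\,e_{i-1}^{-1}.
\]
This loop has length at most $3\delta$ and lies in the disc $D_i$ with centre $z_i=\gamma(s_{i-1})$ and radius $2\delta$. We claim that
\begin{equation}\label{eq:strip}
 \E\,\rho(\gamma,\gamma')^2\le C\delta^2\,\#\{(i,j):\text{the abscissas of $z_i$ and $z_j$ differ by at most }4\delta\}.
\end{equation}

Almost surely, sufficiently fine polygons inscribed in $\gamma_i$ and $\gamma_i'$ are homotopic to them in $\R^2\setminus P$. Passing to such polygons keeps the points $z_i$ and does not increase lengths. By bounded convergence, we may prove \eqref{eq:strip} assuming that the $\sigma_i$ are polygonal.

Let $u_i(p)$ and $v_i(p)$ be the numbers of crossings of $\sigma_i$ with the horizontal and the vertical line through $p$. The loop $\gamma\gamma'^{-1}$ is homotopic to
\[
 \Bigl(\prod_{i=1}^J\sigma_i\cdot e_{i-1}\gamma_i'e_i^{-1}\Bigr)\gamma'^{-1}.
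\]
In the crossing word of this loop, $x_p$ occurs at most $3\sum_jv_j(p)$ times. The word becomes trivial once each subword $\sigma_i$ is made trivial. By Lemma~\ref{lem:horizontal}, this takes at most $\sum_iu_i(p)\mathbf 1_{D_i}(p)$ deletions of $x_p$. Perform the deletions one at a time. Lemma~\ref{lem:delete}, \eqref{eq:trace} and \eqref{eq:intensity} give
\[
 \E\,\rho(\gamma,\gamma')^2\le6N\kappa C_0\sum_{i,j}\int_{D_i}u_iv_j.
\]
The function $u_i$ depends only on the ordinate, and $v_j$ only on the abscissa. Each has integral at most $3\delta$ in its variable. Hence $\int_{D_i}u_iv_j\le9\delta^2$, and this integral vanishes unless the abscissas of $z_i$ and $z_j$ differ by at most $4\delta$. This proves \eqref{eq:strip}.

The left side of \eqref{eq:strip} does not depend on the axes. Averaging over their direction yields
\[
 \E\,\rho(\gamma,\gamma')^2\le C\delta^2\sum_{i,j}\min\Bigl(1,\frac{4\delta}{|z_i-z_j|}\Bigr).
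\]
For each $i$, at most $1+\omega(3\sqrt\delta)/\delta$ indices $j$ satisfy $|z_i-z_j|\le\sqrt\delta$. Every other index contributes at most $4\sqrt\delta$. The right side is therefore at most $C(L+\delta)\bigl(\delta+\omega(3\sqrt\delta)+4(L+\delta)\sqrt\delta\bigr)$.
\end{proof}

\subsection{Rough paths}

The preceding argument counts all crossings of the path with a line, and their number diverges for rough paths. We shall instead write the holonomy as a product of lassos whose tails have few crossings. The next lemma controls such products.

\begin{lemma}[Products of lassos]\label{lem:lasso}
Fix $P$ and $a\in(0,1]$. Let $w=Y_1\cdots Y_s$, where $Y_j=\tau_jX_{p_j}^{\pm1}\tau_j^{-1}$ and $\tau_j$ is a word in which every letter occurs at most $K_j$ times. Let $w'$ be obtained by omitting some factors $Y_j$, all with $p_j$ in a set $P_*\subset P$. Let
\[
 M_p\ge\sum_{j:\,p_j=p}e^{2aK_j},\qquad S=\sum_{p\in P}t_pM_p^2,\qquad S_*=\sum_{p\in P_*}t_pM_p^2,\qquad\kappa_1=\frac{4e^5\kappa}{a}.
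\]
If $2\kappa_1S\le1$, then
\[
 \E\bigl[\|w-w'\|^2\,\mathbf 1\{M_p\|\xi_p\|\le1\text{ for all }p\}\bigr]\le16N\kappa_1S_*.
\]
\end{lemma}

\begin{proof}
Replace $\xi_p$ by $\xi_p\mathbf 1\{M_p\|\xi_p\|\le1\}$, and $X_p$ by the exponential of this new variable. It suffices to bound $\E\|w-w'\|^2$ after this replacement. If $p$ is one of the $p_j$, then $M_p\ge1$, and \eqref{eq:moments} gives for the new variables
\begin{equation}\label{eq:truncated}
 \|\xi_p\|\le M_p^{-1},\qquad\E\|\xi_p\|^2\le\kappa t_p,\qquad\|\E\xi_p\|\le\kappa t_p(1+M_p)\le2\kappa t_pM_p.
\end{equation}

\emph{Expansion.} For families $\eta=(\eta_p)$ and $\zeta=(\zeta_p)$ of complex $N\times N$ matrices, define $Y_j(\eta,\zeta)$ by substituting $e^{\eta_{p_j}}$ for the middle letter and $e^{\zeta_p}$ for each letter $X_p$ of $\tau_j$. The function $\Phi(\eta,\zeta)=1-\tr(ww'^{-1})$ is entire. By \eqref{eq:trace}, we must show that $|\E\Phi(\xi,\xi)|\le8\kappa_1S_*$.

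On functions of $(\eta_p,\zeta_p)$, consider the linear functionals
\[
 L_p^0\phi=\E\phi(0,\xi_p),\qquad L_p^1\phi=\E\bigl[\phi(\xi_p,\xi_p)-\phi(0,\xi_p)\bigr].
\]
By independence,
\[
 \E\Phi(\xi,\xi)=\prod_{p\in P}(L_p^0+L_p^1)\,\Phi=\sum_{A\subset P}\Phi_A,\qquad\Phi_A=\prod_{p\in A}L_p^1\prod_{p\notin A}L_p^0\,\Phi.
\]
We have $\Phi_A=0$ unless every point of $A$ is one of the $p_j$. We also have $\Phi_A=0$ unless $A$ meets $P_*$, because $w=w'$ when $\eta$ vanishes on $P_*$. Fix one of the remaining sets $A$, and put $r=|A|$.

\emph{A bound on a complex domain.} For $p\in A$, let
\[
 \Omega_p=\{(\eta_p,\zeta_p):\|\eta_p\|\le2/M_p,\ \dist(\zeta_p,\mathfrak u(N))\le a/r\}.
\]
For $p\notin A$, let $\Omega_p=\{0\}\times\mathfrak u(N)$. The Lie product formula gives $\|e^{\xi+z}\|\le e^{\|z\|}$ for $\xi\in\mathfrak u(N)$. On $\prod_p\Omega_p$, the word $\tau_j^{\pm1}$ thus has at most $rK_j$ non-unitary factors, each of norm at most $e^{a/r}$. Hence $\|\tau_j^{\pm1}\|\le e^{aK_j}$ and
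\[
 \|Y_j^{\pm1}\|\le\exp\|\tau_j\eta_{p_j}\tau_j^{-1}\|\le\exp\bigl(e^{2aK_j}\|\eta_{p_j}\|\bigr).
\]
Multiplying over the factors of $w$ and $w'^{-1}$, we obtain on $\prod_p\Omega_p$
\begin{equation}\label{eq:supPhi}
 |\Phi|\le1+\exp\Bigl(2\sum_{p\in A}M_p\|\eta_p\|\Bigr)\le2e^{4r}.
\end{equation}

\emph{Norms of the functionals.} Let $p\in A$, let $\phi$ be entire, and write $\xi=\xi_p$. Then
\begin{align*}
 \phi(\xi,\xi)-\phi(0,\xi)={}&\int_0^1\!\!\int_0^1\partial_\eta\partial_\zeta\phi(u\xi,v\xi)[\xi,\xi]\,du\,dv\\
 &+\partial_\eta\phi(0,0)[\xi]+\int_0^1(1-u)\,\partial_\eta^2\phi(u\xi,0)[\xi,\xi]\,du.
\end{align*}
Around each point $(u\xi,v\xi)$, the set $\Omega_p$ contains the product of a ball of radius $1/M_p$ and a ball of radius $a/r$. Cauchy's estimates and \eqref{eq:truncated} give
\[
 |L_p^1\phi|\le\kappa t_p\Bigl(\frac{rM_p}{a}+2M_p^2+M_p^2\Bigr)\sup_{\Omega_p}|\phi|\le\frac{4\kappa r}{a}\,t_pM_p^2\,\sup_{\Omega_p}|\phi|.
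\]
For $p\notin A$ we have $|L_p^0\phi|\le\sup_{\Omega_p}|\phi|$. Each functional leaves an entire function of the other variables, so these bounds can be applied successively. With \eqref{eq:supPhi}, they give
\[
 |\Phi_A|\le2e^{4r}\Bigl(\frac{4\kappa r}a\Bigr)^r\prod_{p\in A}t_pM_p^2.
\]

\emph{Summation.} The sum of $\prod_{p\in A}t_pM_p^2$ over sets of size $r$ that meet $P_*$ is at most $S_*S^{r-1}/(r-1)!$. Since $r^r/(r-1)!\le re^r$,
\[
 \sum_A|\Phi_A|\le2\kappa_1S_*\sum_{r\ge1}r(\kappa_1S)^{r-1}\le8\kappa_1S_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
\emph{Decomposition into lassos.} We identify polygons with their crossing words. For a dyadic interval $I$ with halves $I_0,I_1$, let $e_I$ be the chord of $\gamma$ over $I$, and put $\partial T_I=e_{I_0}e_{I_1}e_I^{-1}$. For $k$ at least the generation of $I$, let $W_I^k=(\gamma^k|_I)\,e_I^{-1}$. Then $W_I^k=1$ if $I$ has generation $k$. Otherwise,
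\begin{equation}\label{eq:stokes}
 W_I^k=W_{I_0}^k\cdot e_{I_0}W_{I_1}^ke_{I_0}^{-1}\cdot\partial T_I.
\end{equation}
By iteration, $W_J^k$ is an ordered product of conjugates of the words $\partial T_I$, over the dyadic intervals $I\subset J$ of generation $i<k$. The conjugator of $\partial T_I$ consists of at most $i$ chords. Neither the conjugators nor the relative order of the factors depend on $k$.

A segment crosses each ray at most once. In $\partial T_I$, each letter $x_p$ with $p\in T_I$ occurs exactly once, and deleting these letters leaves a trivial word. Apply \eqref{eq:conjugates} to each $\partial T_I$. We find that $W_J^k$ is a product of lassos, one for each pair $(I,p)$ with $I$ as above and $p\in T_I$. Every letter occurs at most $i+3$ times in the tail of that lasso. For $k'>k$, the product $W_J^k$ is obtained from $W_J^{k'}$ by omitting lassos around points of
\[
 U_k=\bigcup_{i\ge k}\{m_i>0\}.
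\]
This set has area at most $\sum_{i\ge k}\int m_i^2\le C\theta^k$.

\emph{Application of Lemma~\ref{lem:lasso}.} Define $a$ by $e^{2a}=\Lambda:=\min(2,\theta^{-1/4})$. Put $M^{(j)}=\sum_{i\ge j}\Lambda^{i+3}m_i$. The triangle inequality in $L^2$ gives $\int(M^{(j)})^2\le C\theta^{j/2}$.

Let $k_0\le k<k'$. For $J$ of generation $k_0$, let $M_J$ be the part of $M^{(k_0)}$ contributed by the triangles $T_I$ with $I\subset J$. Thus $\sum_JM_J^2\le(M^{(k_0)})^2$. Let $\mathcal G_J$ be the event that
\[
 2\kappa_1\sum_pt_pM_J(p)^2\le1\quad\text{and}\quad M_J(p)\|\xi_p\|\le1\text{ for all }p.
\]
By Markov's inequality, \eqref{eq:moments} and \eqref{eq:intensity}, this event fails with probability at most $C\int M_J^2$. Apply Lemma~\ref{lem:lasso} conditionally on the weighted punctures, with $P_*=P\cap U_k$, and then use \eqref{eq:intensity}. This gives
\[
 \E\bigl[\|W_J^{k'}-W_J^k\|^2\mathbf 1_{\mathcal G_J}\bigr]\le C\int_{U_k}M_J^2.
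\]
Now $\rho(\gamma^{k'},\gamma^k)$ is at most $2$, and at most $\sum_J\|W_J^{k'}-W_J^k\|$. By the Cauchy--Schwarz inequality,
\[
 \E\,\rho(\gamma^{k'},\gamma^k)^2\le C\theta^{k_0/2}+C2^{k_0}\int_{U_k}(M^{(0)})^2.
\]

\emph{Choice of scales.} Since $m_i\le2^i$ and $\Lambda\le2$, we have $M^{(0)}\le M^{(j)}+8\cdot4^j$ for every $j$. Therefore
\[
 \E\,\rho(\gamma^{k'},\gamma^k)^2\le C\bigl(\theta^{k_0/2}+2^{k_0}\theta^{j/2}+2^{k_0}16^j\theta^k\bigr).
\]
Choose $0<\varepsilon'<\varepsilon<1$ with $32^\varepsilon\theta<1$ and $2^{\varepsilon'}\theta^{\varepsilon/2}<1$. With $j=\lfloor\varepsilon k\rfloor$ and $k_0=\lfloor\varepsilon'k\rfloor$, the right side is at most $C\theta_1^k$ for some $\theta_1<1$. Finally, $\gamma$ almost surely avoids $P$, so $\gamma^{k'}$ is homotopic to $\gamma$ in $\R^2\setminus P$ for large $k'$. Let $k'\to\infty$ and use bounded convergence.
\end{proof}

\section{Extended holonomy processes and scaling limits}

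\subsection{The continuum process}

We use three facts from L\'evy's construction \cite[Sections~1.2 and~1.4, Definitions~3.1.3 and~4.3.2, Theorem~4.3.1]{Lev10}, with products written from left to right. Say that $\ell_m\to\ell$ \emph{in length} if the convergence is uniform for suitable parametrizations and the lengths converge.
\begin{itemize}
\item[(L1)] On any map, $H^\psi$ has the normalized lattice law with weights $Q^\psi$. The normalizing constant is $Z^\psi$.
\item[(L2)] If rectifiable loops $\ell_m$ converge in length to a rectifiable loop $\ell$, then $H^\psi(\ell_m)\to H^\psi(\ell)$ in probability.
\item[(L3)] Every rectifiable loop is a limit in length of piecewise geodesic loops, and any finite family of the latter is carried by a map. Geodesics refer here to an auxiliary metric for which $\partial\Sigma$ is geodesic; convergence in length does not depend on the metric.
\end{itemize}

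\begin{lemma}\label{lem:length}
If rectifiable loops $\ell_m$ converge in length to a rectifiable loop $\ell$, then $\{\ell,\ell_1,\ell_2,\ldots\}$ satisfies \textup{(T1)}.
\end{lemma}

\begin{proof}
Let $\nu_m$ and $\nu$ be the images in $\Sigma$ of the arclength measures. They have no atoms, because the derivative of a Lipschitz path vanishes almost everywhere on each level set. Lower semicontinuity of length gives $\liminf\nu_m(O)\ge\nu(O)$ for open sets $O$. The masses converge, so $\nu_m\to\nu$ weakly, and the family $\{\nu,\nu_1,\ldots\}$ is weakly compact. If (T1) failed, measures in this family would give mass at least $\varepsilon$ to balls shrinking to a point. A subsequential limit would belong to the family and have an atom at that point.
\end{proof}

\subsection{Random punctures and equicontinuity}

From now on, assume the hypotheses of Theorem~\ref{thm:main}(ii). For each face $f$ of $\Gbb_n$, choose a point $p_f$ with law $\vol|_f/|f|$ and give it the weight $t_{p_f}=|f|$. These points are independent of one another and of the lattice configuration. Let $P_n$ be their set. Then
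\begin{equation}\label{eq:exact}
 \E\sum_{p\in P_n}t_p\varphi(p)=\int_\Sigma\varphi\,d\vol.
\end{equation}
The largest weight tends to zero with the mesh. If the boundary of a set $F$ has zero area, then
\begin{equation}\label{eq:areas}
 \sum_{p\in P_n\cap F}t_p\longrightarrow|F|,
\end{equation}
uniformly over the positions of the punctures. Indeed, the error comes from faces that meet $\partial F$, and these lie in a shrinking neighbourhood of $\partial F$.

Fix a map $\Gamma$. By \eqref{eq:areas} and Lemma~\ref{lem:restriction}(a), Lemma~\ref{lem:fixed} applies to the restrictions of $\mu_{P_n}$ to $L_o(\Gamma)$, for every sequence of positions avoiding the edges of $\Gamma$. The mass of $\mu_{P_n}$ is $Z_n$. With (L1), this proves Theorem~\ref{thm:main}(ii).

A loop $\ell$ whose image has zero area almost surely avoids $P_n$. It then defines an element of $\pi_1(\Sigma\setminus P_n,o)=L_o(\Gbb_n)$, which is a locally constant function of the punctures. Let $H_n(\ell)$ be the lattice holonomy of this element. The extended process $H_n$ is multiplicative, invariant under reparametrization, and equal to the original process on lattice loops. The preceding paragraph also shows that
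\begin{equation}\label{eq:fixedmap}
 (H_n(\ell_i))_{i\le r}\Longrightarrow(H^\psi(\ell_i))_{i\le r}\quad\text{whenever $\ell_1,\ldots,\ell_r$ are carried by a fixed map.}
\end{equation}
Tame loops have zero area. Under (T2), this follows from $\sum_Ir_I^2\le\mathcal E_k(\ell)\to0$.

We next transfer the planar estimates to $\Sigma$. Choose finitely many closed discs $D\subset\Sigma$, each of area at most $|\Sigma|/2$, and $r_0>0$ such that every set of diameter at most $r_0$ lies in one of them. We may arrange that a smooth chart identifies each $D$ with a convex subset of $\R^2$, distorting distances by a factor at most $\sqrt2$. Near $\partial\Sigma$ we use half-discs. Note that $\pi_1(D\setminus P)=\pi_1(\R^2\setminus P)$ for $P$ in the interior of $D$.

For large $n$, we have $Z_n\ge Z^\psi/2$, and the punctures outside $D$ have total weight at least $|\Sigma|/4$. The constant in Lemma~\ref{lem:restriction}(b) is then bounded uniformly in $P_n$ for $n\ge n_0$. Under (A3$'$) this follows from \eqref{eq:areas} and Proposition~\ref{prop:llt}; in the semisimple case it follows from the continuity of $R$. Given $P_n$, the law of $H_n$ inside $D$ is thus at most a constant multiple of \eqref{eq:planar}. Moreover, \eqref{eq:exact} implies \eqref{eq:intensity} in the chart.

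Consequently, Theorems~\ref{thm:rect} and~\ref{thm:rough} hold for paths in $D$, uniformly in $n\ge n_0$, with $\rho$ replaced by $\rho_n(\gamma,\gamma')=\|H_n(\gamma\gamma'^{-1})-1\|$. Here the loop $\gamma\gamma'^{-1}$ is joined to $o$ by any path. Conjugation invariance of the norm gives
\begin{equation}\label{eq:subadd}
 \rho_n(\gamma_1\gamma_2,\gamma_1'\gamma_2')\le\rho_n(\gamma_1,\gamma_1')+\rho_n(\gamma_2,\gamma_2').
\end{equation}

Suppose that $\ell$ satisfies (T2). Let $k_1\ge0$ be the least integer with $B\theta^{k_1}\le(r_0/4)^2$. For each $I$ of generation $k_1$ we have $r_I\le r_0/4$, so we can choose one of our discs $D_I\supset\ell(I)$. For $k\ge k_1$, let $\ell^k$ be the interpolation of $\ell$ at the times $i2^{-k}$, drawn on $I$ with straight segments of the chart $D_I$.

\begin{proposition}[Equicontinuity]\label{prop:equi}
\begin{enumerate}
\item[(a)] If $\ell$ satisfies \textup{(T2)}, then $\sup_{n\ge n_0}\E\|H_n(\ell)-H_n(\ell^k)\|^2\le C\theta_1^k$, with $\theta_1<1$. The constants depend on $\ell$ only through $B$ and $\theta$.
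\item[(b)] If $\ell_m\to\ell$ tamely, then $\sup_{n\ge n_0}\E\|H_n(\ell_m)-H_n(\ell)\|^2\to0$ as $m\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consider intervals $J,J'\subset I$ of generation $k\ge k_1$. In the chart $D_I$, the triangle $T_J$ has diameter at most $\sqrt2\,r_J$, and hence area at most $r_J^2$. So $T_J\cap T_{J'}$ has area at most $r_Jr_{J'}$. It is empty unless $\dist(\ell(J),\ell(J'))\le2(r_J+r_{J'})$. The path $\ell|_I$, rescaled to $[0,1]$, therefore satisfies $\int m_i^2\le\mathcal E_{i+k_1}(\ell)\le B\theta^i$. Apply Theorem~\ref{thm:rough} to each of the $2^{k_1}$ pieces and use \eqref{eq:subadd}.

(b) Let $\mathcal K=\{\ell,\ell_1,\ldots\}$ and $\delta_m=\sup_sd(\ell_m(s),\ell(s))$. First assume (T1). Covering $\Sigma$ by finitely many small balls shows that the lengths are bounded. Fix times $0=s_0<\cdots<s_J=1$ cutting $\ell$ into pieces of diameter at most $r_0/4$. Let $e_i$ be a shortest path from $\ell(s_i)$ to $\ell_m(s_i)$. For large $m$, the two paths
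\[
 \ell|_{[s_{i-1},s_i]}\qquad\text{and}\qquad e_{i-1}\,\ell_m|_{[s_{i-1},s_i]}\,e_i^{-1}
\]
lie in one chart. There they are at uniform distance at most $C\delta_m$, after pauses are inserted in the first one. They have bounded length and satisfy $\omega(r)\le C(\omega_{\mathcal K}(Cr)+\delta_m)$. Theorem~\ref{thm:rect} and \eqref{eq:subadd} give the claim.

Now assume (T2). Choose $D_I$ to contain the $r_0/4$-neighbourhood of $\ell(I)$. The same charts then serve for $\ell_m$ when $m$ is large. For fixed $k$, we have $\ell_m^k\to\ell^k$ uniformly. These polygons satisfy (T1), since each has $2^k$ sides. By the first case and part (a),
\[
 \limsup_{m\to\infty}\sup_{n\ge n_0}\E\|H_n(\ell_m)-H_n(\ell)\|^2\le C\theta_1^k.
\]
Let $k\to\infty$.
\end{proof}

\subsection{Proof of the universality theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) was proved above. For part (i), we may use any sequence of triangulations with vanishing mesh and the weights $Q=Q^\psi$, which satisfy (A3$'$) by Plancherel's formula. We first show that
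\begin{equation}\label{eq:fdd}
 (H_n(\ell_i))_{i\le r}\Longrightarrow(H^\psi(\ell_i))_{i\le r}
\end{equation}
for fixed tame loops, defining the right side along the way.

Suppose that the $\ell_i$ are rectifiable, and approximate them as in (L3). For the approximating families, \eqref{eq:fixedmap} gives convergence in law. The approximation error tends to zero in probability for $H^\psi$, by (L2). It does so uniformly in $n$ for $H_n$, by Lemma~\ref{lem:length} and Proposition~\ref{prop:equi}(b). Testing against Lipschitz functions on $G^r$ gives \eqref{eq:fdd}.

Next let $\ell$ satisfy (T2). Apply the rectifiable case to the pair $(\ell^k,\ell^{k'})$, with $k<k'$. By Proposition~\ref{prop:equi}(a),
\[
 \E\|H^\psi(\ell^k)-H^\psi(\ell^{k'})\|^2=\lim_{n\to\infty}\E\|H_n(\ell^k)-H_n(\ell^{k'})\|^2\le C\theta_1^k.
\]
Define $H^\psi(\ell)$ as the limit of $H^\psi(\ell^k)$ in $L^2$. This definition involves neither $Q$ nor the lattices. The same approximation argument now gives \eqref{eq:fdd} for any finite family of tame loops.

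Any algebraic identity among the $H_n(\ell_i)$ passes to the limit in \eqref{eq:fdd}. Listing one loop twice shows that the new definition is almost surely independent of the charts and of the parametrization, and agrees with the old one when the loop is rectifiable. Multiplicativity follows in the same way.

Finally, let $\ell_m\to\ell$ tamely. By \eqref{eq:fdd} and Proposition~\ref{prop:equi}(b),
\[
 \E\|H^\psi(\ell_m)-H^\psi(\ell)\|^2\le\sup_{n\ge n_0}\E\|H_n(\ell_m)-H_n(\ell)\|^2\longrightarrow0,
\]
which completes (i). Under the hypotheses of (iii), Proposition~\ref{prop:equi}(b) with $m=n$ gives $H_n(\ell_{i,n})-H_n(\ell_i)\to0$ in $L^2$. Together with \eqref{eq:fdd}, this proves (iii).
\end{proof}

\begin{remark}
A lattice with very tortuous edges may carry no tame approximation of a given loop. Even then, \eqref{eq:fdd} gives convergence along the random lattice loops obtained by retracting the given loops away from the punctures.
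\end{remark}

\section{Existence of tame approximations and examples}\label{sec:examples}

\begin{proposition}\label{prop:examples}
Let $\ell$ be $\alpha$-H\"older, with $\frac12<\alpha\le1$, and suppose that
\begin{equation}\label{eq:energy}
 \int_0^1\!\!\int_0^1d(\ell(s),\ell(t))^{-\beta}\,ds\,dt<\infty\qquad\text{for some }\beta>\frac2\alpha-2.
\end{equation}
Then $\ell$ satisfies \textup{(T2)}. On the torus $\R^2/\Z^2$, every such loop, and every rectifiable loop, is the tame limit of loops $\ell_n$ in the square lattices of spacing $1/n$ through $o$.
\end{proposition}

\begin{proof}
In generation $j$ we have $r_I\le C2^{-\alpha j}$. Fix $c>0$. If $\dist(\ell(I),\ell(J))\le c2^{-\alpha j}$, then $d(\ell(s),\ell(t))\le C2^{-\alpha j}$ on $I\times J$. By \eqref{eq:energy}, there are at most $C2^{(2-\alpha\beta)j}$ such pairs. Hence $\mathcal E_j(\ell)\le C\theta^j$, with $\theta=2^{2-2\alpha-\alpha\beta}<1$.

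On the torus, let $k$ be the least integer with $2^{-\alpha k}\le1/n$. Let $\ell_n(i2^{-k})$ be a vertex nearest to $\ell(i2^{-k})$. Join consecutive vertices by a shortest horizontal segment followed by a shortest vertical one, each run at constant speed for time $2^{-k-1}$. Then $\sup d(\ell_n,\ell)\le C2^{-\alpha k}$. The count above therefore applies to $\ell_n$ in generations $j\le k+1$, and gives $\mathcal E_j(\ell_n)\le C\theta^j$.

For $j>k+1$, each side of $\ell_n$ is cut into $2^{j-k-1}$ equal pieces. A pair of sides contributes to $\mathcal E_j(\ell_n)$ only if they are within distance $C2^{-\alpha k}$. In that case, each piece of the shorter side is paired with a bounded number of pieces of the longer one. The pair of sides thus contributes at most $C2^{-2\alpha k}2^{k-j}$. We obtain
\[
 \mathcal E_j(\ell_n)\le C\theta^k2^{k-j}\le C\max(\theta,\tfrac12)^j,
\]
uniformly in $n$. This is (T2).

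If $\ell$ is rectifiable and nonconstant, parametrize it at constant speed and use the same construction with $\alpha=1$. The length of $\ell_n$ in a ball of radius $r$ is at most $C$ times the length of $\ell$ in the concentric ball of radius $r+C/n$. Since each individual rectifiable loop satisfies (T1), so does the whole family. Returning to the original parametrization affects neither (T1) nor uniform convergence.
\end{proof}

\begin{example}[Fractional Brownian loops]
Let $\mathsf h\in(\frac12,1)$. Let $\ell$ be a centred Gaussian loop in $\R^2$ with independent, identically distributed coordinates. Assume that $\E|\ell(s)-\ell(t)|^2$ is comparable to $\dist_{\R/\Z}(s,t)^{2\mathsf h}$. An example is $B_t-tB_1$, where $B$ is a fractional Brownian motion of Hurst index $\mathsf h$. By Kolmogorov's criterion, $\ell$ is almost surely $\alpha$-H\"older for all $\alpha<\mathsf h$. For $0<\beta<2$,
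\[
 \E|\ell(s)-\ell(t)|^{-\beta}\le C\dist_{\R/\Z}(s,t)^{-\mathsf h\beta},
\]
so the integral in \eqref{eq:energy} is almost surely finite for $\beta<1/\mathsf h$. Since $1/\mathsf h>2/\mathsf h-2$, almost every sample, scaled into a chart of $\Sigma$, is covered by Proposition~\ref{prop:examples} and Theorem~\ref{thm:main}.
\end{example}

\begin{example}[Concentration destroys universality]\label{ex:concentration}
Take $G=\U(1)$ and the square lattice of spacing $1/n$ on $\R^2/\Z^2$. Let $Y$ be a real random variable with mean $0$, variance $1$ and a smooth compactly supported density. Let $Q_t$ be the density of $e^{i\sqrt tY}$. Conditions (A1) and (A2) hold with $\psi(k)=k^2/2$. There is $c>0$ such that $|\E e^{iuY}|\le(1+cu^2)^{-1}$ for all $u$. Thus $|a_t(k)|^{T/t}\le(1+cTk^2)^{-1}$ for $t\le T$, and (A3$'$) holds.

Let $\ell_n$ run $n$ times around one plaquette at $o$. These loops have length $4$, satisfy $\mathcal E_k(\ell_n)\le16$ for all $k$, and converge uniformly to the constant loop. The holonomy of the plaquette has density
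\[
 Q_{1/n^2}(x)\,Q_{1/n^2}^{*(n^2-1)}(x^{-1})/Z_n.
\]
By Proposition~\ref{prop:llt}, the factor multiplying $Q_{1/n^2}(x)$ tends to $1$ uniformly on the support of $Q_{1/n^2}$. Hence $H_n(\ell_n)\Rightarrow e^{iY}$. This is not the holonomy of the constant loop, and its law is not determined by $\psi$.
\end{example}

\begin{example}[(A3$'$) does not imply (A3)]\label{ex:action}
Take $G=\U(1)$. Put $m=\lceil1/t\rceil$, $L_m=\log\log(m+16)$ and
\[
 a_t(k)=e^{-t\psi_m(k)},\qquad\psi_m(k)=\frac{m^2}{4\pi^2}\Bigl(1-\cos\frac{2\pi k}m\Bigr)+\frac{L_mk^2}{m^2}.
\]
These are the coefficients of a heat kernel convolved with a compound Poisson law, so (A1) holds. Condition (A2) holds with $\psi(k)=k^2/2$.

Write $k=jm+i$ with $|i|\le m/2$. Then $\psi_m(k)\ge i^2/5+L_mj^2/4$. In the sum $\sum_ke^{-T\psi_m(k)}$, the terms with $j=0$ are at most $e^{-Tk^2/5}$, and the total of the others tends to zero. This gives (A3$'$). On the other hand, for every $t_0$ and every integer $k\ge1/t_0$, the choice $t=1/k$ shows that
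\[
 \sup_{t\le t_0}|a_t(k)|^{T/t}\ge(\log(k+16))^{-T}.
\]
The right side is not summable, so (A3) fails.
\end{example}

\end{document}
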